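\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\deu}{{2^\sharp}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Hn}[2]{\| #2\|_{H^{#1}(M)}}
\newcommand{\Lc}[1]{\| #1\|_{L^{\deu}(M)}}
\newcommand{\Ln}[2]{\| #2\|_{L^{#1}(\nu)}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Optimal Sobolev inequalities via a variance estimate]{A short proof of the optimal higher-order Sobolev inequality on manifolds via a variance estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

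\begin{abstract}
Consider a closed Riemannian $n$-manifold $(M,g)$ and an integer $1\leq k<n/2$. We give an elementary proof of the inequality of Carletti and Zeitler,
\[
\|u\|_{L^{2^\sharp}(M)}^2\leq K_0^2\int_M|\Delta_g^{k/2}u|^2\,dv_g+B_0\|u\|_{H^{k-1}(M)}^2,\qquad u\in H^k(M),
\]
in which $2^\sharp=\frac{2n}{n-2k}$ and $K_0$ is the sharp Euclidean constant. A localization formula and H\"older's inequality bound the variance of the measure $|u|^{2^\sharp}dv_g$, and this bound replaces the blow-up analysis of the earlier proofs. No minimizer is constructed, no equation is solved, and nothing about the Euclidean extremals is used.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $n$, and $k$ is an integer with $1\leq k<n/2$. Functions are real-valued. We write $\deu:=\frac{2n}{n-2k}$ and $\Delta_g:=-\operatorname{div}_g\nabla$, and for odd $l=2m+1$ we read $\Delta_g^{l/2}$ as $\nabla\Delta_g^m$. Put
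\[
E_l(u):=\int_M\abs{\Delta_g^{l/2}u}^2\,dv_g,\qquad \Hn{l}{u}^2:=\sum_{m=0}^lE_m(u),
\]
and let $H^l(M)$ be the completion of $C^\infty(M)$ for this norm. With $\xi$ the Euclidean metric, $K_0$ denotes the smallest constant for which
\begin{equation}\label{eq:eucl}
\|v\|_{L^\deu(\R^n)}^2\leq K_0^2\int_{\R^n}\abs{\Delta_\xi^{k/2}v}^2\,dy\qquad\forall~v\in C_c^\infty(\R^n).
\end{equation}
Our purpose is to give a short proof that the same constant works on $M$, at the price of a lower-order term.

\begin{theorem}[Carletti \cite{Car24}, Zeitler \cite{Zei25}]\label{thm:main}
For every smooth closed Riemannian $n$-manifold $(M,g)$ and every integer $1\leq k<n/2$, one can find $B_0>0$ with
\begin{equation}\label{eq:main}
\Lc{u}^2\leq K_0^2\int_M\abs{\Delta_g^{k/2}u}^2\,dv_g+B_0\Hn{k-1}{u}^2\qquad\forall~u\in H^k(M).
\end{equation}
\end{theorem}

For $k=1$ this was conjectured by Aubin \cite{Aub76} and proved by Hebey and Vaugon \cite{HebVau96}. The case $k=2$ is due to Hebey \cite{Heb03}. For general $k$, Mazumdar \cite{Maz16} obtained \eqref{eq:main} with $K_0^2+\varepsilon$ in place of $K_0^2$, and showed that no constant below $K_0^2$ is admissible. Carletti and Robert \cite{CarRob25} have since shown that for $k\geq2$ the remainder cannot in general be weakened to the $L^2$ norm.

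The two independent proofs of Theorem \ref{thm:main} both assume that it fails, deduce the existence of positive low-energy solutions of $(\Delta_g+\alpha)^ku=u^{\deu-1}$, and study their blow-up as $\alpha\to\infty$. Carletti \cite{Car24} compares these solutions pointwise with a bubble. This requires the classification and the non-degeneracy of the Euclidean solutions, the Green's function estimates of \cite{Car25}, and two fixed-point arguments. Zeitler \cite{Zei25} follows \cite{Heb03}, and proceeds through rescaling, De Giorgi--Nash--Moser iteration, a pointwise decay bound and $L^2$-concentration.

Our strategy is as follows. Let $\varrho$ be half the injectivity radius of $M$, and for $z\in M$ set
\[
r_z:=\min\big(d_g(z,\cdot),\varrho\big),\qquad W_z(u):=\int_Mr_z^2\,\abs{\nabla^ku}^2\,dv_g+\Hn{k-1}{u}^2.
\]
In normal coordinates at $z$, the metric is Euclidean up to $O(r_z^2)$. Hence \eqref{eq:eucl} carries over to $M$ with an error $O(W_z(u))$, see Proposition \ref{prop:weighted}. This step is routine, and a version of it concludes the proof in \cite{Car24}. The difficulty is to find a point $z$ for which $W_z(u)$ is of lower order. For $\alpha\geq1$, define
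\begin{equation}\label{def:Q}
R_\alpha(u):=\sum_{l=0}^{k-1}\alpha^{k-1-l}E_l(u),\qquad Q_\alpha(u):=E_k(u)+\alpha R_\alpha(u),
\end{equation}
and
\[
\cN:=\{u\in C^\infty(M):\Lc{u}=1\},\qquad\lambda_\alpha:=\inf_{u\in\cN}Q_\alpha(u)\geq0.
\]
We deduce Theorem \ref{thm:main} from the next estimate.

\begin{theorem}\label{thm:conc}
There is $C>0$, depending only on $(M,g)$ and $k$, with the following property. For every $\alpha\geq1$ and every $u\in\cN$, some point $z\in M$ satisfies
\[
W_z(u)\leq C\big(Q_\alpha(u)-\lambda_\alpha+R_\alpha(u)\big).
\]
\end{theorem}

Theorem \ref{thm:conc} holds for all functions in $\cN$, so we never need to know whether $\lambda_\alpha$ is attained. To prove it, we embed $M$ in a Euclidean space and test the definition of $\lambda_\alpha$ on $fu$ and $\sqrt{1-f^2}\,u$, where $f$ is a coordinate function. This shows that the $L^2$ and $L^\deu$ norms of $f$ for the probability measure $\abs{u}^\deu dv_g$ are close. Since $\deu>2$, the variance of $f$ must then be small. The pointwise asymptotics of \cite[Theorem 1.2]{Car24}, which have their own interest, are neither used nor recovered.

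The ingredients have well-known antecedents. Lemma \ref{lem:loc} is a higher-order form of the IMS localization formula \cite[Section 3.1]{CFKS87}. Lemma \ref{lem:var} is a quantitative form of Lions' observation \cite{Lio85} that a reverse H\"older inequality forces a measure to concentrate. Multiplying an optimizer by coordinate functions is the device used on the sphere by Frank and Lieb \cite{FraLie12}. Closest to our argument are two recent papers on first-order inequalities on the round sphere under a barycenter constraint. Frank, Jin, Wang and Xiong \cite{FJWX26} absorb localization errors by bounding a second moment of the critical density by a Sobolev deficit and a lower-order norm. They obtain that bound from the quantitative stability of the Euclidean inequality. Wei, Yan and Ye \cite[Section 2]{WYY26} apply the Sobolev inequality to affine multiples of a critical point, and extract a variance by the same H\"older interpolation as in Lemma \ref{lem:var}. What we add is that, if the deficit is measured from the unknown constant $\lambda_\alpha$ instead of $K_0^{-2}$, then the second moment bound becomes elementary on every closed manifold and at every order, and still implies Theorem \ref{thm:main}.

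Section \ref{sec:prelim} contains the localization formula and the comparison with $\R^n$, with one computation in coordinates left to Appendix \ref{sec:app}. Theorem \ref{thm:conc} is proved in Section \ref{sec:conc}, and Theorem \ref{thm:main} in Section \ref{sec:opt}.

\section{Preliminary results}\label{sec:prelim}

The letter $C$ stands for positive constants determined by $(M,g)$, $k$ and auxiliary functions that are fixed once and for all. They never depend on $\alpha$, $z$ or $u$. We will use that, for $\alpha\geq1$,
\begin{equation}\label{eq:trivial}
\Hn{k-1}{u}^2=R_1(u)\leq R_\alpha(u),\qquad\Hn{k}{u}^2=Q_1(u)\leq Q_\alpha(u).
\end{equation}

\subsection{Standard facts}
Apart from \eqref{eq:eucl} and the basic properties of normal coordinates, we rely on three classical results. The first is the equivalence of norms
\begin{equation}\label{eq:equiv}
C^{-1}\Hn{l}{u}^2\leq\sum_{m=0}^l\int_M\abs{\nabla^mu}^2\,dv_g\leq C\Hn{l}{u}^2
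\end{equation}
for $u\in C^\infty(M)$ and $0\leq l\leq k$, see \cite{Rob11}. The second is the Sobolev embedding with an unspecified constant, see \cite{Heb99}:
\begin{equation}\label{eq:rough}
\Lc{u}\leq C\Hn{k}{u}\qquad\forall~u\in H^k(M).
\end{equation}
The third is Whitney's theorem that $M$ embeds smoothly in some $\R^N$. After a dilation and a translation, we fix an embedding
\[
X=(X_1,\dots,X_N):M\longrightarrow[0,\tfrac12]^N.
\]
It satisfies
\begin{equation}\label{eq:emb}
r_z(x)\leq C\abs{X(x)-X(z)}\qquad\forall~x,z\in M.
\end{equation}
Near the diagonal of $M\times M$ this follows from Taylor's formula, because $dX$ is injective. Away from the diagonal it holds because $X$ is injective and $M$ is compact.

\subsection{A localization formula}
We call a subset of $C^\infty(M)$ \emph{bounded} if it is bounded in $C^j(M)$ for every $j$.

\begin{lemma}\label{lem:loc}
Let $\cF\subset C^\infty(M)$ be bounded. There is $C_\cF\geq1$ such that
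\[
Q_\alpha(fu)+Q_\alpha(hu)\leq Q_\alpha(u)+C_\cF R_\alpha(u)
\]
for all $\alpha\geq1$, all $u\in C^\infty(M)$, and all $f,h\in\cF$ with $f^2+h^2=1$.
\end{lemma}

\begin{proof}
Let $1\leq l\leq k$ and $P:=\Delta_g^l$, so that $E_l(u)=\int_MuPu\,dv_g$. Viewing functions as multiplication operators, we have $[[P,f],f]=Pf^2-2fPf+f^2P$. Since $f^2+h^2=1$, it follows that
\[
T:=fPf+hPh-P=-\tfrac12\big([[P,f],f]+[[P,h],h]\big).
\]
Taking the commutator with a function lowers the order of a differential operator by one. Thus $Tu=\sum_{m=0}^{2l-2}\langle A_m,\nabla^mu\rangle$, where the tensor fields $A_m$ are bounded in every $C^j$ norm, uniformly for $f,h\in\cF$. In $\int_MuTu\,dv_g$, we integrate each term with $m\geq l$ by parts $m-l+1\leq l-1$ times. After this, neither copy of $u$ carries more than $l-1$ derivatives, and \eqref{eq:equiv} gives
\[
E_l(fu)+E_l(hu)-E_l(u)=\int_MuTu\,dv_g\leq C'_\cF\sum_{m=0}^{l-1}E_m(u).
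\]
For $l=0$ the left-hand side is zero. Multiply by $\alpha^{k-l}$, sum over $l$, and use that $\alpha^{k-l}\leq\alpha^{k-1-m}$ for $m\leq l-1$.
\end{proof}

\subsection{Comparison with the Euclidean inequality}

\begin{proposition}\label{prop:weighted}
For all $z\in M$ and $u\in C^\infty(M)$,
\begin{equation}\label{eq:weighted}
K_0^{-2}\Lc{u}^2\leq E_k(u)+CW_z(u).
\end{equation}
\end{proposition}

\begin{proof}
For functions compactly supported in the ball $B_z(\varrho)$, this is \eqref{eq:eucl} written in normal coordinates, as we check in Lemma \ref{lem:chart}. To treat a general $u$, fix a smooth function $\vartheta$ equal to $0$ on $[0,\varrho/4]$ and to $\pi/2$ on $[\varrho/2,\varrho]$, and let
\[
f:=\cos\vartheta(r_z),\qquad h:=\sin\vartheta(r_z).
\]
As $z$ varies, these functions stay in a bounded subset of $C^\infty(M)$. Lemma \ref{lem:loc} with $\alpha=1$ therefore gives
\[
E_k(fu)\leq E_k(u)+C\Hn{k-1}{u}^2.
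\]
Since $r_z\geq\varrho/4$ on the support of $h$, the Leibniz rule and \eqref{eq:equiv} give
\[
W_z(fu)+\Hn{k}{hu}^2\leq CW_z(u).
\]
We now apply the triangle inequality in $L^{\deu/2}(M)$ to $u^2=(fu)^2+(hu)^2$, then Lemma \ref{lem:chart} to $fu\in C_c^\infty(B_z(\varrho))$ and \eqref{eq:rough} to $hu$:
\begin{align*}
K_0^{-2}\Lc{u}^2&\leq K_0^{-2}\Lc{fu}^2+K_0^{-2}\Lc{hu}^2\\
&\leq E_k(fu)+CW_z(fu)+C\Hn{k}{hu}^2.
\end{align*}
The two preceding bounds turn this into \eqref{eq:weighted}.
\end{proof}

\section{Concentration estimates}\label{sec:conc}

In this section we fix $\alpha\geq1$ and $u\in\cN$, and work with the probability measure $d\nu:=\abs{u}^\deu dv_g$. Our multipliers are the shifted coordinates
\[
\cX:=\{X_j-c\,:\,1\leq j\leq N,\ 0\leq c\leq\tfrac12\}.
\]
They satisfy $\abs{f}\leq\frac12$, so $\cF:=\cX\cup\{\sqrt{1-f^2}:f\in\cX\}$ is a bounded subset of $C^\infty(M)$, independent of $\alpha$ and $u$. With $C_\cF$ given by Lemma \ref{lem:loc}, we set
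\[
D:=Q_\alpha(u)-\lambda_\alpha+C_\cF R_\alpha(u).
\]
To prove Theorem \ref{thm:conc}, it suffices to find $z\in M$ with $W_z(u)\leq CD$.

\subsection{A reverse H\"older inequality and the variance bound}

\begin{lemma}\label{lem:rev}
Every $f\in\cX$ satisfies
\[
\lambda_\alpha\Ln{\deu}{f}^2\leq Q_\alpha(fu)\leq\lambda_\alpha\Ln{2}{f}^2+D.
\]
\end{lemma}

\begin{proof}
The first inequality is the definition of $\lambda_\alpha$, because $\Lc{fu}=\Ln{\deu}{f}$. Let $h:=\sqrt{1-f^2}$. For the same reason, and because $\nu$ is a probability measure,
\[
Q_\alpha(hu)\geq\lambda_\alpha\Ln{\deu}{h}^2\geq\lambda_\alpha\Ln{2}{h}^2=\lambda_\alpha-\lambda_\alpha\Ln{2}{f}^2.
\]
Lemma \ref{lem:loc} says that $Q_\alpha(fu)+Q_\alpha(hu)\leq\lambda_\alpha+D$. Subtracting gives the second inequality.
\end{proof}

\begin{lemma}\label{lem:var}
There is a point $z\in M$ such that
\begin{equation}\label{eq:var}
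\lambda_\alpha\int_M\abs{X(x)-X(z)}^2\,d\nu(x)\leq\frac{nN}{k}\,D.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=X_j$, which is non-negative and belongs to $\cX$. The number $\theta:=\frac{2k}{n+2k}$ satisfies $\frac12=\theta+\frac{1-\theta}{\deu}$. By the inequalities of H\"older and Young,
\[
\Ln{2}{f}^2\leq\Ln{1}{f}^{2\theta}\Ln{\deu}{f}^{2(1-\theta)}\leq\frac{2k\Ln{1}{f}^2+n\Ln{\deu}{f}^2}{n+2k}.
\]
Using $f\geq0$ and rearranging, we find
\begin{align*}
\int_M\int_M\big(f(x)-f(z)\big)^2\,d\nu(x)\,d\nu(z)&=2\big(\Ln{2}{f}^2-\Ln{1}{f}^2\big)\\
&\leq\frac nk\big(\Ln{\deu}{f}^2-\Ln{2}{f}^2\big).
\end{align*}
Multiply by $\lambda_\alpha$, apply Lemma \ref{lem:rev}, and sum over $j$. This shows that \eqref{eq:var} holds on average with respect to $d\nu(z)$, hence for at least one $z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conc}}
Take $z$ from Lemma \ref{lem:var}, and put $f_j:=X_j-X_j(z)\in\cX$. By \eqref{eq:trivial}, Lemma \ref{lem:rev} and \eqref{eq:var},
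\[
\sum_{j=1}^N\Hn{k}{f_ju}^2\leq\sum_{j=1}^NQ_\alpha(f_ju)\leq\lambda_\alpha\sum_{j=1}^N\Ln{2}{f_j}^2+ND\leq\Big(\frac nk+1\Big)ND.
\]
On the other hand, \eqref{eq:emb} and the Leibniz rule give, at each point of $M$,
\[
r_z^2\abs{\nabla^ku}^2\leq C\sum_{j=1}^N\abs{f_j\nabla^ku}^2\leq C\sum_{j=1}^N\abs{\nabla^k(f_ju)}^2+C\sum_{m=0}^{k-1}\abs{\nabla^mu}^2.
\]
We integrate and use \eqref{eq:equiv}. Since $\Hn{k-1}{u}^2\leq R_\alpha(u)\leq D$, the result is $W_z(u)\leq CD$.\qed

\section{The optimal Sobolev inequality}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:weighted} at the point $z$ given by Theorem \ref{thm:conc}. We obtain $C_*\geq1$, depending only on $(M,g)$ and $k$, such that
\[
K_0^{-2}\leq E_k(u)+C_*R_\alpha(u)+C_*\big(Q_\alpha(u)-\lambda_\alpha\big)\qquad\forall~\alpha\geq1,\ \forall~u\in\cN.
\]
Choose $\alpha:=C_*$. By \eqref{def:Q}, the inequality becomes
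\[
K_0^{-2}\leq Q_\alpha(u)+C_*\big(Q_\alpha(u)-\lambda_\alpha\big)\qquad\forall~u\in\cN.
\]
The infimum of the right-hand side over $\cN$ is $\lambda_\alpha$, so $K_0^{-2}\leq\lambda_\alpha$. By homogeneity, every $u\in C^\infty(M)$ then satisfies
\[
\Lc{u}^2\leq K_0^2Q_\alpha(u)\leq K_0^2E_k(u)+K_0^2C_*^k\Hn{k-1}{u}^2.
\]
By density and \eqref{eq:rough}, this extends to $H^k(M)$. Thus \eqref{eq:main} holds with $B_0=K_0^2C_*^k$.
\end{proof}

\begin{remark}
The proof is direct, and is the same for all $n>2k$. It bounds $B_0$ in terms of $n$, $k$, $N$, $\varrho$, the constants in \eqref{eq:equiv}--\eqref{eq:emb}, and bounds on finitely many derivatives of $g$, $g^{-1}$ and $X$ in normal coordinates.
\end{remark}

The energy bound for positive solutions that closes \cite[Section 5]{Car24} can be read off from Theorem \ref{thm:main}, with no sign condition.

\begin{corollary}
If $\alpha$ is large enough, then $\Hn{k}{u}>K_0^{-\frac{n}{2k}}$ for every non-zero weak solution $u\in H^k(M)$ of $(\Delta_g+\alpha)^ku=\abs{u}^{\deu-2}u$.
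\end{corollary}

\begin{proof}
Let $\alpha\geq1$, $E:=E_k(u)$ and $L:=\Hn{k-1}{u}^2>0$, and suppose that $E+L\leq K_0^{-n/k}$. Then $(K_0^2E)^{\deu/2}\leq E$. Testing the equation against $u$, and using \eqref{eq:main} and the mean value theorem, we get
\[
E+\alpha L\leq\Lc{u}^\deu\leq(K_0^2E+B_0L)^{\deu/2}\leq(K_0^2E)^{\deu/2}+CL\leq E+CL.
\]
Hence $\alpha\leq C$.
\end{proof}

\appendix
\section{A computation in normal coordinates}\label{sec:app}

In normal coordinates $y\in B_0(\varrho)\subset\R^n$ centered at $z$, the coefficients $g_{ij}$ and $g^{ij}$ are bounded in every $C^m$ norm, and
\begin{equation}\label{eq:normal}
\abs{g_{ij}(y)-\delta_{ij}}\leq C\abs{y}^2,\qquad\abs{\partial g_{ij}(y)}\leq C\abs{y}.
\end{equation}
As $M$ is compact, these bounds are uniform in $z$.

\begin{lemma}\label{lem:chart}
For all $z\in M$ and $v\in C_c^\infty(B_z(\varrho))$,
\[
K_0^{-2}\Lc{v}^2\leq E_k(v)+CW_z(v).
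\]
\end{lemma}

\begin{proof}
In the coordinates above, $r_z=\abs{y}$, $dv_g=J\,dy$ with $J:=\sqrt{\det(g_{ij})}$, and $\Delta_g=-J^{-1}\partial_i(Jg^{ij}\partial_j\,\cdot\,)$. By the Leibniz rule we can write
\begin{equation}\label{eq:expand}
\abs{\Delta_\xi^{k/2}(J^{1/\deu}v)}_\xi^2-J\abs{\Delta_g^{k/2}v}_g^2=\sum_{\abs{\beta},\abs{\gamma}\leq k}a_{\beta\gamma}\,\partial^\beta v\,\partial^\gamma v,\qquad a_{\beta\gamma}=a_{\gamma\beta}.
\end{equation}
Since $\Lc{v}=\|J^{1/\deu}v\|_{L^\deu(\R^n)}$, inequality \eqref{eq:eucl} gives
\begin{equation}\label{eq:error}
K_0^{-2}\Lc{v}^2-E_k(v)\leq\sum_{\abs{\beta},\abs{\gamma}\leq k}\int_{B_0(\varrho)}a_{\beta\gamma}\,\partial^\beta v\,\partial^\gamma v\,dy.
\end{equation}

Each monomial in the expansion of the left-hand side of \eqref{eq:expand} contains $2k$ derivatives, and those that do not fall on $v$ fall on the metric. So $a_{\beta\gamma}$ is a universal smooth function of the $g_{ij}$ and of their derivatives of order at most $2k-\abs{\beta}-\abs{\gamma}$. In particular, $a_{\beta\gamma}$ is bounded in $C^1$, uniformly in $z$. This universal function vanishes when its arguments take their Euclidean values, because for $g=\xi$ the left-hand side of \eqref{eq:expand} is zero for every $v$. By symmetry we may assume $\abs{\beta}\geq\abs{\gamma}$, and there are four cases.
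\begin{itemize}
\item If $\abs{\beta}=\abs{\gamma}=k$, then $\abs{a_{\beta\gamma}}\leq C\abs{y}^2$ by \eqref{eq:normal}.
\item If $\abs{\beta}=k$ and $\abs{\gamma}=k-1$, then $\abs{a_{\beta\gamma}}\leq C\abs{y}$ by \eqref{eq:normal}. The integrand is therefore at most $C\big(\abs{y}^2\abs{\partial^\beta v}^2+\abs{\partial^\gamma v}^2\big)$.
\item If $\abs{\beta}=k$ and $\abs{\gamma}\leq k-2$, one integration by parts leaves only derivatives of $v$ of order at most $k-1$, with bounded coefficients.
\item If $\abs{\beta}\leq k-1$, the term already has this form.
\end{itemize}
The right-hand side of \eqref{eq:error} is thus at most
\[
C\int_{B_0(\varrho)}\Big(\abs{y}^2\abs{\nabla_\xi^kv}^2+\sum_{m=0}^{k-1}\abs{\nabla_\xi^mv}^2\Big)\,dy.
\]
Finally, $\abs{\nabla_\xi^mv}\leq C\sum_{j\leq m}\abs{\nabla^jv}_g$ and $dy\leq C\,dv_g$. By \eqref{eq:equiv}, the last integral is at most $CW_z(v)$.
\end{proof}

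\end{document}
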